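\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Ray}{\mathcal R}
\newcommand{\Lin}{\mathcal L}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}

\title[The threshold $\nu^{1/2}$ for convex shear flows]{Asymptotic stability of convex shear flows with non-slip boundary condition: the threshold $\nu^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

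\begin{document}

\begin{abstract}
We study the 2D Navier--Stokes equations in a periodic channel with non-slip walls, near a strictly convex shear flow such as the plane Poiseuille flow. We prove nonlinear inviscid damping and enhanced dissipation for perturbations with $\n{\om^{\ini}}_{H^\sigma_xL^2_y}\le c\nu^{1/2}$, $\sigma>\frac12$. This lowers the exponent $\frac23$ of Chen, Li, Shen and Zhang to the value $\frac12$ that they conjectured. It also removes their symmetry assumption and replaces $H^5$ velocities by $H^2$ velocities. In $H^\sigma_xL^2_y$ the size $\nu^{1/2}$ is optimal for our stability estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the Reynolds number $\nu^{-1}$ is large, a linearly stable laminar flow may still be destroyed by a small disturbance. The transition threshold problem \cite{TTRD,BGM} makes this quantitative: given a norm $X$, find the smallest $\beta$ such that perturbations with $\n{u^{\ini}}_X\ll\nu^\beta$ stay under control. Its asymptotic version \cite{MZ} also requires that they keep the two decay mechanisms of the linear theory, inviscid damping and enhanced dissipation.

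Let $I=(-1,1)$ and $\T=\R/2\pi\mathbb Z$. Consider the shear flow $(U(y),0)$ in $\T\times I$, sustained by the force $(-\nu U'',0)$. A perturbation $u=(u^1,u^2)$ solves
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tu-\nu\Delta u+U\pa_xu+(U'u^2,0)+\nabla P=f,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u^{\ini},
\end{aligned}\right.
\end{equation}
with $f=-u\cdot\nabla u$ and $P$ periodic in $x$. Our main concern is the \emph{non-slip} condition $u|_{y=\pm1}=0$. The proof also covers the \emph{Navier-slip} condition $u^2=\pa_yu^1=0$ on $y=\pm1$. The profile belongs to
\[
\mathcal C=\big\{U\in C^3[-1,1]:\ \min|U''|>0,\ U'(1)U'(-1)\ne0\big\}.
\]

For the Couette flow in the channel, $\beta\le\frac12$ with non-slip walls \cite{CLWZ} and $\beta\le\frac13$ with Navier-slip walls \cite{WZ}. Monotone profiles are treated in \cite{LSZ}, and the Kolmogorov flow in \cite{CJWZ}. For convex profiles with a critical point, the following bounds are known in Sobolev spaces.
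\begin{itemize}
\item Poiseuille flow in $\T\times\R$: $\beta\le\frac34+$ \cite{CEW}, $\beta\le\frac23+$ \cite{Del}, and $\beta\le\frac58$ \cite{Zh}.
\item Poiseuille flow in $\T\times I$, Navier-slip: $\beta\le\frac23$ \cite{DL} and $\beta\le\frac58$ \cite{Ch}.
\item Even $C^4$ profiles with $U''>0$ in $\T\times I$, non-slip: $\beta\le\frac23$ for $H^5$ velocities \cite{CLSZ}.
\end{itemize}
The results of \cite{Zh,Ch} allow in addition a larger smooth mean shear. Chen, Li, Shen and Zhang \cite{CLSZ} conjectured that $\beta\le\frac12$ in the non-slip case, and suggested that evenness should be unnecessary. We prove both statements.

\subsection{Main results}

Let $\om=\pa_xu^2-\pa_yu^1$. Write $g_\al(y)$ for the Fourier coefficients in $x$ of a function $g$, and $P_{\ne}g=g-g_0$. The norm of $L^2(I)$ is $\n{\cdot}$. Set
\[
\mu(y)=\sqrt{1-y^2},\qquad \n{g}_{X_\sigma}^2=\sum_{\al\in\mathbb Z}\max(1,|\al|)^{2\sigma}\n{g_\al}^2,
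\]
so that $X_\sigma=H^\sigma_xL^2_y$. For $\al\ne0$ define
\begin{align*}
A_\al(t)&=\n{\mu\om_\al}+\n{\om_\al}_{L^1}+(\nu/|\al|)^{\frac14}\n{\om_\al},\\
B_\al(t)&=|\al|^{\frac12}\n{u_\al}+|\al|\,\n{|U'|^{\frac12}u_\al}+(\nu|\al|)^{\frac14}\n{\om_\al}.
\end{align*}
Initial velocities are divergence free and in $H^1$. On the walls they satisfy $u^{\ini}=0$ in the non-slip case and $u^{\ini,2}=0$ in the Navier-slip case. Solutions are strong solutions. In all three theorems, $U\in\mathcal C$ and either boundary condition may be imposed.

\begin{theorem}\label{T1}
There are $\nu_0,C>0$, depending only on $U$, such that the following holds for $0<\nu\le\nu_0$, $\al\neq0$ and $T>0$. The solution of the linear system \eqref{NS} with a given $f\in L^2_{t,x,y}$ satisfies
\[
\sup_{t\le T}A_\al^2+\int_0^TB_\al^2\,dt\le C\n{\om_\al^{\ini}}^2+C\nu^{-1}\int_0^T\n{f_\al}^2dt .
\]
\end{theorem}

\begin{theorem}\label{T2}
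Let $\sigma>\frac12$. There are $\nu_0,c,\varepsilon,C>0$, depending only on $U$ and $\sigma$, such that the following holds. If $0<\nu\le\nu_0$ and
\begin{equation}\label{small}
\n{\om^{\ini}}_{X_\sigma}\le c\,\nu^{\frac12},
\end{equation}
then the solution of \eqref{NS} with $f=-u\cdot\nabla u$ is global, and
\begin{gather}
\sup_{t\ge0}e^{2\varepsilon\sqrt\nu t}\sum_{\al\ne0}|\al|^{2\sigma}A_\al^2+\int_0^\infty e^{2\varepsilon\sqrt\nu t}\sum_{\al\ne0}|\al|^{2\sigma}B_\al^2\,dt\le C\n{P_{\ne}\om^{\ini}}_{X_\sigma}^2,\label{main}\\
\sup_{t\ge0}\n{\om_0(t)}\le\n{\om_0^{\ini}}+C\nu^{-\frac12}\n{P_{\ne}\om^{\ini}}_{X_\sigma}^2.\label{mean}
\end{gather}
In particular,
\[
\n{P_{\ne}u(t)}_{L^\infty}\le Ce^{-\varepsilon\sqrt\nu t}\n{P_{\ne}\om^{\ini}}_{X_\sigma},\qquad
\n{\mu\om(t)}_{X_\sigma}\le C\n{\om^{\ini}}_{X_\sigma}.
\]
\end{theorem}

The last estimate fails if $c$ is replaced by a large constant.

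\begin{theorem}\label{T3}
Let $\sigma>\frac12$ and $C_*>0$. There is $K_*>0$ such that, for every sufficiently small $\nu$, some smooth compactly supported $u^{\ini}$ satisfies $\n{\om^{\ini}}_{X_\sigma}\le K_*\nu^{\frac12}$ and
\[
\sup_{0\le t\le1}\n{\mu\om(t)}_{X_\sigma}>C_*\n{\om^{\ini}}_{X_\sigma}.
\]
\end{theorem}

A few comments are in order.
\begin{itemize}
\item With $\sigma=1$, condition \eqref{small} follows from $\n{u^{\ini}}_{H^2}\le c'\nu^{1/2}$. With $\sigma=2$, Theorem \ref{T2} implies the estimates of \cite[Theorem 1.2]{CLSZ} with $\nu^{1/2}$ in place of $\nu^{2/3}$.
\item Theorem \ref{T1} needs only $L^2$ vorticity, where \cite{CLSZ} uses $H^4$. The term $|\al|\n{|U'|^{1/2}u_\al}$ gains half a derivative away from the critical point.
\item Theorem \ref{T3} is a norm inflation statement, and its data oscillate in $y$. We do not prove optimality for data that are small in a high isotropic Sobolev norm. For the Couette flow, instability above $\nu^{1/2}$ is shown in $H^1_xL^2_y$ in \cite{LMZ}. A boundary-driven instability at the same size is constructed in \cite{BGMZ}.
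\item For Navier-slip walls, Theorem \ref{T2} improves the exponent $\frac58$ to $\frac12$. The value $\frac13$, which \cite{CLSZ} conjectures for smooth data under that boundary condition, is not reached here.
\end{itemize}

\subsection{Key ideas and outline of the proof}

The force enters Theorem \ref{T1} with the factor $\nu^{-1/2}$. To reach the exponent $\frac12$ one would like to bound $u^1\pa_xu$ in $L^2_{t,x,y}$. Near a critical point $y_0$ of $U$, however, inviscid damping controls only $|\pa_x|^{1/2}u$. We write
\[
u^1\pa_xu=(u^1-a)\pa_xu+a\,\pa_xu,\qquad a(t,x)=u^1(t,x,y_0).
\]
The first term is handled by the weight $|U'|^{1/2}$. The second must be treated as transport, which resolvent estimates alone do not allow.

\begin{itemize}
\item \textbf{A weighted inequality for the Rayleigh operator} (Section \ref{S2}). It has the form of a velocity averaging lemma \cite{GLPS}, and it is uniform in the wave number and the spectral parameter. It is related to the limiting absorption principle of \cite{WZZ}. The coercivity between the two critical layers is used in the same spirit as in \cite[Section 2]{CLSZ}.
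\item \textbf{From the resolvent to an energy} (Section \ref{S3}). We turn this inequality into a Lyapunov functional $\ip{M_\al w,w}$. The device is the storage function of control theory, which underlies the Kalman--Yakubovich--Popov lemma \cite{Wil}. The point is that $M_\al$ can be chosen to vary slowly with $\al$, so that $a\pa_x$ contributes only a commutator. Explicit inviscid damping energies were found in \cite{BHIW} near the Couette flow and in \cite{Zh} for $U=y^2$ on the line.
\item \textbf{The boundary layer} (Sections \ref{S4} and \ref{S5}). Following \cite{CLWZ,CLSZ}, we split the vorticity into a Navier-slip part and Airy layers. The norms in $A_\al$ also come from those papers. We make the splitting in the time domain.
\end{itemize}
Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S6} and \ref{S7}. Apart from standard parabolic theory, the only result used without proof is Lemma \ref{airy} on the Airy function. Implicit constants depend only on $U$ and $\sigma$, and $\nu$ is small in terms of $U$.

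\section{Coercive estimates for the Rayleigh operator}\label{S2}

The reflection $(x,u^1,U)\mapsto(-x,-u^1,-U)$ lets us assume $U''>0$. Continue $U''$ by constants outside $I$. Then $U$ has a unique minimum point $y_0\in\R\setminus\{\pm1\}$, and $|U'(y)|\sim|y-y_0|$. Functions in $H^1_0=H^1_0(I)$ are extended by zero. Inner products are linear in the first argument.

For real $\al\ge1$ put $\Delta_\al=\pa_y^2-\al^2$, $\nabla_\al=(\pa_y,\al)$, $\ip{f,g}_1=\ip{\nabla_\al f,\nabla_\al g}$ and $\n f_1=\n{\nabla_\al f}$. Let $\n\cdot_{-1}$ be the norm dual to $(H^1_0,\n\cdot_1)$. Given $w$, let $\psi=\Delta_\al^{-1}w$, with Dirichlet conditions. Then $\n w_{-1}=\n\psi_1$, and for $w\in H^1_0$
\begin{equation}\label{interp}
\n w^2\le\n w_1\n\psi_1,\qquad\n\psi_1\le\al^{-2}\n w_1 .
\end{equation}
Define $\Ray_\al w=Uw-U''\psi$ and
\[
m(y)=\big(1+\al^2(y-y_0)^2\big)^{\frac12},\qquad Q_\al(w)=\int_Im|\nabla_\al\psi|^2dy+|\psi'(1)|^2+|\psi'(-1)|^2 .
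\]
Note that $|m'|\le\al$ and $m\sim1+\al|U'|$.

\begin{proposition}\label{ray}
There is $s_0>0$ such that the following holds for all $\al\ge1$, $0<s\le s_0$ and $\lambda\in\R$. If $w,G_2\in H^1_0$ and $(\Ray_\al-\lambda)w=G_1+G_2$, then
\[
Q_\al(w)\lesssim s\n w_1^2+s^{-1}\n{G_1}_{-1}^2+\n{G_2}_1^2 .
\]
\end{proposition}

For the rest of this section let
\[
K^2=s\n w_1^2+s^{-1}\n{G_1}_{-1}^2,\qquad N=K+\n{G_2}_1,\qquad Y=\n\psi_1+\n{G_2}_1 .
\]
With $V=U-\lambda$ and $h=U''\psi+G_2\in H^1_0$, the equation reads
\begin{equation}\label{Vw}
Vw=h+G_1,\qquad\n h_1\lesssim Y .
\end{equation}
If $\lambda\le U(y_0)$, put $r=0$. Otherwise $V$ has two real zeros $y_1<y_0<y_2$, and we put $r=\min_j|y_j-y_0|$ and $d(y)=\min_j|y-y_j|$. Convexity gives
\[
y_2-y_1\sim|U'(y_j)|\sim r,\qquad|V|\sim d(d+r),\qquad|V'|\lesssim d+r .
\]

\subsection{Estimates near the critical layers}

Suppose $r\ge2s^{1/4}$, so that $\delta:=(s/r)^{1/3}\le r/2$. Fix an even $\rho_0\in C_c^\infty(-1,1)$ that equals $1$ near $0$ and has $\int\rho_0=0$. Set
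\[
\rho=\sum_j\rho_0\Big(\frac{y-y_j}\delta\Big),\qquad q=\frac{1-\rho}V .
\]
Then $w=\rho w+q(h+G_1)$, and
\begin{equation}\label{q}
|q|\lesssim\frac1{(d+\delta)(d+r)},\qquad|q'|\lesssim\frac1{(d+\delta)^2(d+r)} .
\end{equation}
Since each bump in $\rho$ has mean zero,
\begin{equation}\label{rho}
\Big|\int\rho F\Big|\lesssim\delta^{\frac32}\n{F'}_{L^2(d\le\delta)}\qquad\text{for }F\in H^1(\R).
\end{equation}
Let $\ell=\min(r,1/\al)$. For $f\in H^1(\R)$ let $\n f_*=\n f_1+\ell^{-1/2}\sum_j|f(y_j)|$, with norms taken over $\R$. Then
\[
|f|\lesssim(\ell+d)^{\frac12}\n f_*,\qquad\n{f/(d+\ell)}\lesssim\n f_*,
\]
the second by Hardy's inequality. If $\al r\ge1$, then $\n f_*\sim\n f_1$.

\begin{lemma}\label{layer}
Assume $r\ge2s^{1/4}$ and $\al\delta\le1$. Then
\begin{align}
\Big|\int w\bar f-\int qh\bar f\Big|&\lesssim\big((\ell/r)^{\frac12}K+(\delta/r)^{\frac32}Y\big)\n f_*&&(f\in H^1_0),\label{La}\\
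\Big|\int qg\bar f\Big|&\lesssim(\ell/r)\n g_*\n f_*&&(f,g\in H^1(\R)),\label{Lb}\\
r^{-\frac12}|h(y_j)|&\lesssim K+(\delta/r)^{\frac12}Y&&(j=1,2).\label{Lc}
\end{align}
\end{lemma}

\begin{proof}
We use $\delta\le\ell$ and $s=r\delta^3$ throughout. First,
\begin{equation}\label{wloc}
\sup_{d\le\delta}|w|\lesssim\ell^{\frac12}\n w_1+r^{-\frac32}\n\psi_1 .
\end{equation}
For $\al r\ge1$ this is Sobolev's inequality. For $\al r\le1$, the oscillation of $w$ on $\{|y-y_j|\le r\}$ is $O(r^{1/2}\n{w'})$. If this interval is not contained in $I$, then $w$ vanishes somewhere in it. Otherwise the average of $w$ against a bump supported in it is $O(r^{-3/2}\n w_{-1})$. This proves \eqref{wloc}.

The left side of \eqref{La} equals $|\int\rho w\bar f+\ip{G_1,qf}|$. By \eqref{rho} and \eqref{wloc},
\[
\Big|\int\rho w\bar f\Big|\lesssim\delta^{\frac32}\big(\ell^{\frac12}\n w_1+r^{-\frac32}\n\psi_1\big)\n f_* .
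\]
By \eqref{q}, $\n{qf}_1\le\n q_{L^\infty}\n f_1+\n{q'f}\lesssim r^{-1}\delta^{-3/2}\ell^{1/2}\n f_*$. Since $\n w_1\le s^{-1/2}K$ and $\n{G_1}_{-1}\le s^{1/2}K$, we obtain \eqref{La}.

On $\{|y-y_j|\le\ell\}$ we have
\[
q=\frac{1-\rho}{U'(y_j)(y-y_j)}+O(r^{-2}),
\]
and the first term is odd about $y_j$. On the same set, $g\bar f$ is $O(\ell\n g_*\n f_*)$ and differs from its value at $y_j$ by $O((\ell d)^{1/2}\n g_*\n f_*)$. So this set contributes $O(\ell/r)\n g_*\n f_*$ to \eqref{Lb}. On $\{d\ge\ell\}$, use $|q|\lesssim(\ell r)^{-1}$ and $\n f\le\ell\n f_1$ if $\al r\ge1$. If $\al r\le1$, use $|q|\lesssim(d+\ell)^{-2}$ and Hardy's inequality. This gives \eqref{Lb}.

If $[y_j-\delta,y_j+\delta]\not\subset I$, then $|h(y_j)|\le\delta^{1/2}\n{h'}$, and \eqref{Lc} holds. Otherwise test \eqref{Vw} with a bump $\zeta$ of integral one and width $\delta$, even about $y_j$. As $\int V\zeta=O(\delta^2)$,
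\[
|h(y_j)|\lesssim\delta^{\frac12}\n{h'}+\delta^{-\frac32}\n{G_1}_{-1}+r\delta^{\frac32}\n{w'}+\delta^2|w(y_j)| .
\]
Together with \eqref{wloc}, this gives \eqref{Lc}.
\end{proof}

\subsection{Proof of Proposition \ref{ray}}

We first record that
\begin{equation}\label{far}
\n\psi_1\lesssim(\al r)^{-\frac12}K+(\al r)^{-1}Y\qquad\text{if }\al r\ge1 .
\end{equation}
If $r\le2s^{1/4}$, or if $r\ge2s^{1/4}$ and $\al\delta\ge1$, this follows from $\n\psi_1\le\al^{-2}s^{-1/2}K$. Otherwise take $f=\psi$ and $g=h$ in \eqref{La} and \eqref{Lb}.

\medskip
\textbf{Step 1.} \emph{We show that $\n\psi_1\lesssim N$.}

\emph{Case 1: $\al r\ge R_0$.} For a large constant $R_0$, which we now fix, the claim follows from \eqref{far}.

\emph{Case 2: $r\le R_1s^{1/4}$}, where $R_1$ is chosen in Case 3. Testing the equation with $w/U''$ gives
\[
\int\frac{V|w|^2}{U''}+\n\psi_1^2\lesssim K^2+\n{G_2}_1\n\psi_1 .
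\]
Here $V\ge-Cr^2$, and $r^2\n w^2\le R_1^2K\n\psi_1$ by \eqref{interp}. The claim follows.

\emph{Case 3: $\al r\le R_0$ and $r\ge R_1s^{1/4}$.} Now $\ell\sim r$ and $\delta/r\le R_1^{-4/3}$, so Lemma \ref{layer} applies when $R_1$ is large. The constants in this case do not depend on $R_1$. Put
\[
N'=N+(\delta/r)^{\frac12}\n\psi_1,\qquad\Phi=h/U''=\psi+G_2/U''.
\]
Let $\eta$ be the sum of two tent functions, supported in $\{d\le r\}$, with $\eta(y_j)=\Phi(y_j)$. By \eqref{Lc}, $\n\eta_*\lesssim N'$. The function $\Phi_0=\Phi-\eta\in H^1(\R)$ vanishes at $y_1$ and $y_2$. By Hardy's inequality, the functional
\[
\mathfrak b(f)=\ip{\Phi_0,f}_1+\int_\R\frac{U''\Phi_0\bar f}V
\]
satisfies $|\mathfrak b(f)|\lesssim\n{\Phi_0}_1\n f_*$ on $H^1(\R)$.

For $f\in H^1_0$ we have $\int w\bar f=-\ip{\psi,f}_1$. So \eqref{La} gives $\ip{\Phi,f}_1+\int qU''\Phi\bar f=O(N'\n f_*)$. By \eqref{Lb} we may replace $\Phi$ by $\Phi_0$ here. Replacing $q$ by $1/V$ then costs at most
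\[
Cr^{-1}\n{\Phi_0/d}\,\n f_{L^2(d\le\delta)}\lesssim(\delta/r)^{\frac12}\n{\Phi_0}_1\n f_*\lesssim N'\n f_* .
\]
Hence
\begin{equation}\label{bf}
|\mathfrak b(f)|\lesssim N'\n f_*\qquad(f\in H^1_0).
\end{equation}
In particular,
\begin{equation}\label{b0}
\mathfrak b_0:=\mathfrak b(\Phi_0)=\mathfrak b(\Phi)-\mathfrak b(\eta)\lesssim N'(\n{\Phi_0}_1+N').
\end{equation}

We now bound $\mathfrak b_0$ from below. Let $J=(y_1,y_2)$ and $\varphi=\Phi_0/V$. Integrating by parts on $J$, and using $V>0$ outside $\bar J$, we get
\[
\mathfrak b_0\ge\n{\Phi_0'}^2_{L^2(\R\setminus J)}+\al^2\n{\Phi_0}^2+\int_JV^2|\varphi'|^2 .
\]
Let $\varphi_J$ be the mean of $\varphi$ on $J$. The Hardy--Poincar\'e inequality gives
\[
\n{\varphi-\varphi_J}_{L^2(J)}\lesssim\n{d\varphi'}_{L^2(J)}\lesssim r^{-1}\mathfrak b_0^{1/2}.
\]
Since $\Phi_0'=V\varphi'+V'\varphi$, it follows that
\begin{equation}\label{Phi0}
\n{\Phi_0}_1\lesssim\mathfrak b_0^{1/2}+r^{\frac32}|\varphi_J| .
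\end{equation}

We claim that $r^{3/2}|\varphi_J|\lesssim\mathfrak b_0^{1/2}+N'$. Since $y_0\ne\pm1$, there is $r_0>0$ such that for $r\le r_0$ the interval $J^+=[y_1-r,y_2+r]$ either lies in $I$ or is disjoint from $\bar I$. If $r\ge r_0$, the claim follows from
\[
r^{\frac52}|\varphi_J|\lesssim\n{V\varphi_J}_{L^2(J)}\lesssim\n{\Phi_0}+r\,\mathfrak b_0^{1/2}.
\]
If $J^+$ is disjoint from $\bar I$, then $\varphi=0$ on $J$. If $J^+\subset I$, apply \eqref{bf} to the piecewise linear $f$ that equals $1$ on $J$ and $0$ outside $J^+$. Here $\n f_*\lesssim r^{-1/2}$. By Hardy's inequality on $\R\setminus J$, and since $\al r\le R_0$,
\[
\mathfrak b(f)=\int_JU''\varphi+O(r^{-\frac12}\mathfrak b_0^{1/2})=\varphi_J\int_JU''+O(r^{-\frac12}\mathfrak b_0^{1/2}).
\]
This proves the claim.

Now \eqref{b0} and \eqref{Phi0} give $\n{\Phi_0}_1\lesssim N'$. Hence $\n\psi_1\lesssim N+R_1^{-2/3}\n\psi_1$, and we fix $R_1$ large. This completes Step 1. From now on $Y\lesssim N$.

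\medskip
\textbf{Step 2.} \emph{The weight $m$.} Let $r_*=r+1/\al$. Step 1 and \eqref{far} give $\al r_*\n\psi_1^2\lesssim N^2$. Choose $C_1\ge1$ so that $V\gtrsim(y-y_0)^2$ for $|y-y_0|\ge C_1r_*$. Let $\chi$ be a cutoff that vanishes for $|y-y_0|\le C_1r_*$, equals $1$ for $|y-y_0|\ge2C_1r_*$, and has $|\chi'|\le1/r_*\le\al$. Then
\[
\int(1-\chi)m|\nabla_\al\psi|^2\lesssim\al r_*\n\psi_1^2\lesssim N^2.
\]
Testing \eqref{Vw} with $\chi^2w$ gives
\[
\n{\chi(y-y_0)w}^2\lesssim K^2+\n h_1\n\psi_1\lesssim N^2 .
\]
On the support of $\chi$ we have $m\lesssim\al|y-y_0|$ and $|(\chi m)'|\lesssim\al$. Testing $\Delta_\al\psi=w$ with $\chi m\psi$ therefore gives
\[
\int\chi m|\nabla_\al\psi|^2\lesssim\al\n\psi\big(\n{\chi(y-y_0)w}+\n{\psi'}\big)\lesssim N^2 .
\]

\medskip
\textbf{Step 3.} \emph{The traces.} We treat $y=1$; the other wall is the same. Let $c_0$ and $\theta$ be as in the appendix. By \eqref{trace} and Step 2, it suffices to show $|\int w\theta|\lesssim N$. If $\al s^{1/3}\ge1$, then $|\int w\theta|\lesssim\al^{-3/2}\n w_1\le K$.

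Assume $\al s^{1/3}\le1$, and put $\theta_0=\theta\min(1,s^{-1/3}(1-y))\in H^1_0$. Since $w(1)=0$,
\[
\Big|\int w(\theta-\theta_0)\Big|\lesssim s^{\frac12}\n{w'}\le K.
\]
Also $\n{\theta_0}_1\lesssim s^{-1/6}$, and Hardy's inequality gives $\n{f\theta_0}_{H^1}\lesssim\n f_1$ for $f\in H^1_0$.

If $V$ has a zero within distance $2c_0$ of $1$, then $r\sim1$ and $\delta\sim s^{1/3}$, and we use $\rho,q$ as above. Otherwise $|V|\gtrsim1$ on the support of $\theta$, and we take $\rho=0$ and $q=1/V$. In both cases
\[
\int w\theta_0=\int\rho w\theta_0+\ip{G_1,q\theta_0}+\int qh\theta_0 .
\]
The first term is $O(s^{1/2}\n w_1)$ by \eqref{rho}. The second is $O(s^{-1/2}\n{G_1}_{-1})$ by \eqref{q}. The third is $O(\n{h\theta_0}_{H^1})$. This is obvious if $q=1/V$. Otherwise it follows from \eqref{Lb}, applied with $\al=1$ and a fixed $f$ equal to $1$ on $I$. All three terms are $O(N)$, and the proposition is proved. \qed

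\section{Lyapunov functional with Navier-slip boundary condition}\label{S3}

Let $\Lin_\al=i\al\Ray_\al-\nu\Delta_\al$, and for an interval $J$ let $\mathcal W(J)=L^2(J;H^1_0)\cap H^1(J;H^{-1})$. Define
\begin{align*}
D_\al(w)&=\nu\n w_1^2+\al Q_\al(w),\\
\n F_\sharp^2&=\inf\big\{\nu^{-1}\n{F'}_{-1}^2+\al^{-1}\n{F''}_1^2:\ F=F'+F'',\ F''\in H^1_0\big\}.
\end{align*}
In the last line the primes are labels. The norm $\n\cdot_\sharp$ is a Hilbert norm on $H^{-1}$. By \eqref{interp},
\begin{equation}\label{ED}
(\nu\al)^{\frac12}\n w^2\le D_\al(w).
\end{equation}

\begin{proposition}\label{lyap}
There are self-adjoint operators $M_\al$ on $L^2(I)$, $\al\ge1$, such that
\begin{equation}\label{M}
1\le M_\al\le C,\qquad\n{M_\al-M_k}_{L^2\to L^2}\le C\frac{|\al-k|}{\min(\al,k)},
\end{equation}
and the following holds. If $w\in\mathcal W(0,T)$ and $\pa_tw+\Lin_\al w=F_0+F_1$, with $F_0\in L^2_tL^2_y$ and $F_1\in L^2_tH^{-1}$, then
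\begin{equation}\label{energy}
\ip{M_\al w,w}\Big|_0^T+\int_0^TD_\al(w)\,dt\le2\re\int_0^T\ip{M_\al w,F_0}\,dt+C\int_0^T\n{F_1}_\sharp^2\,dt .
\end{equation}
The constant $C$ is independent of $\nu$, $\al$ and $T$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A fixed wave number.} For $w\in\mathcal W(J)$ put
\[
\mathcal P(w;J)=\int_J\big(\nu\n w_1^2+\n{\pa_tw+i\al\Ray_\al w}_\sharp^2\big)dt .
\]
Take the Fourier transform in time and apply Proposition \ref{ray} with $s=\nu/\al$. This gives $\int_\R\al Q_\al(w)\,dt\le C_0\mathcal P(w;\R)$ on $\mathcal W(\R)$. Define
\[
\mathcal S(w;J)=2C_0\mathcal P(w;J)-\int_J\al Q_\al(w)\,dt,
\]
so that $\mathcal S\ge C_0\mathcal P$ when $J=\R$. For $g\in L^2(I)$ let
\[
S(g)=\inf\{\mathcal S(w;\R_+):\ w\in\mathcal W(\R_+),\ w(0)=g\}.
\]

Let $w^\pm$ solve $\pa_tw+i\al\Ray_\al w=\pm\nu U''\Delta_\al w$ on $\R_\pm$, with Dirichlet conditions and $w(0)=g$. Since $\ip{\Ray_\al w,w/U''}$ is real,
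\[
\frac d{dt}\int\frac{|w^\pm|^2}{U''}=\mp2\nu\n{w^\pm}_1^2.
\]
Hence $\mathcal P(w^\pm;\R_\pm)\lesssim\n g^2$. Using $w^+$ as a competitor gives $S(g)\le C\n g^2$. Gluing any competitor to $w^-$ gives $S(g)\ge-\mathcal S(w^-;\R_-)\ge-C\n g^2$.

On the subspace $\{w(0)=0\}$, extension by zero shows that $\mathcal S\ge C_0\mathcal P$. For fixed $\nu$ and $\al$, $\mathcal P^{1/2}$ is an equivalent norm on $\mathcal W(\R_+)$. By the Lax--Milgram lemma, the infimum is therefore attained, and the minimizer is linear in $g$. Thus $S(g)=-\ip{P_\al g,g}$ with $P_\al$ self-adjoint and $\n{P_\al}\le C$.

Let $w,z\in H^1_0$. Follow the path $w+tz$ up to time $\tau$, and then a minimizer. This gives
\[
S(w)\le\mathcal S(w+tz;(0,\tau))+S(w+\tau z).
\]
Dividing by $\tau$ and letting $\tau\to0$, we obtain
\begin{equation}\label{stat}
2\re\ip{P_\al w,z}+\al Q_\al(w)\le2C_0\big(\nu\n w_1^2+\n{z+i\al\Ray_\al w}_\sharp^2\big).
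\end{equation}
By density this holds for all $w\in H^1_0$ and $z\in L^2$.

\medskip
\textbf{Step 2.} \emph{Nearby wave numbers.} Let $\kappa\ge1$ and $|\al-\kappa|\le\eta\al$, with $\eta\le\frac12$. The weights $m$ and the norms $\n\cdot_{\pm1}$, $\n\cdot_\sharp$ attached to $\al$ and to $\kappa$ are uniformly equivalent. Apply \eqref{stat} at wave number $\kappa$ to $\kappa z/\al$, and multiply by $\al/\kappa$:
\[
2\re\ip{P_\kappa w,z}+\al Q_\kappa(w)\le C\big(\nu\n w_1^2+\n{z+i\al\Ray_\kappa w}_\sharp^2\big).
\]
Let $\psi_\al=\Delta_\al^{-1}w$ and $\psi_\kappa=\Delta_\kappa^{-1}w$. Then $\Delta_\al(\psi_\al-\psi_\kappa)=(\al^2-\kappa^2)\psi_\kappa$. By \eqref{A3},
\[
Q_\al\big((\al^2-\kappa^2)\psi_\kappa\big)\lesssim\eta^2Q_\kappa(w).
\]
This has two consequences: $Q_\al(w)\lesssim Q_\kappa(w)$, and
\[
\n{\al(\Ray_\kappa-\Ray_\al)w}_\sharp^2\lesssim\al\n{\psi_\al-\psi_\kappa}_1^2\lesssim\eta^2\al Q_\kappa(w).
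\]
Fix $\eta$ small, so that this error is absorbed. Since $\n{\nu\Delta_\al w}_\sharp^2\le\nu\n w_1^2$, we find
\begin{equation}\label{stat2}
2\re\ip{P_\kappa w,z}+c\al Q_\al(w)\le C\big(\nu\n w_1^2+\n{z+\Lin_\al w}_\sharp^2\big).
\end{equation}

Let $\widetilde P_\al$ be the piecewise linear function of $\al$ that equals $P_\kappa$ at the nodes $\kappa=(1+\eta)^j$, $j\ge0$. The left side of \eqref{stat2} is affine in $P_\kappa$. So \eqref{stat2} holds with $\widetilde P_\al$ in place of $P_\kappa$. Moreover $\n{\pa_\al\widetilde P_\al}\lesssim1/\al$.

\medskip
\textbf{Step 3.} \emph{Adding the enstrophy.} With $F=z+\Lin_\al w$, integration by parts and \eqref{interp} give
\begin{align*}
2\re\ip{w/U'',z}&=2\re\ip{F,w/U''}-2\nu\re\ip{w,w/U''}_1\\
&\le C\n F_\sharp D_\al(w)^{\frac12}-c\nu\n w_1^2+C\nu\n\psi_1^2 .
\end{align*}
Put $M_\al=C_3(\widetilde P_\al+C_2/U'')$. Choose $C_2$ large, then $\nu_0$ small, then $C_3$ large. Then \eqref{M} holds, and
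\[
2\re\ip{M_\al w,z}+D_\al(w)\le C\n{z+\Lin_\al w}_\sharp^2\qquad(w\in H^1_0,\ z\in L^2).
\]
To obtain \eqref{energy}, mollify $w$, $F_0$ and $F_1$ in time. Apply this inequality with $z=\pa_tw-F_0$, integrate, and pass to the limit.
\end{proof}

\section{Boundary layer corrector}\label{S4}

Fix an integer $\al\ge1$ and $T<\infty$. Negative modes follow by conjugation. In this section and the next we drop the index $\al$ from $\om$ and $f$, and time norms are taken over $(0,T)$. The vorticity of a strong solution of \eqref{NS} lies in $C_tL^2\cap L^2_tH^1\cap H^1_tH^{-1}$, and
\begin{equation}\label{vort}
\pa_t\om+\Lin_\al\om=\curl_\al f:=i\al f^2-\pa_yf^1,\qquad\n{\curl_\al f}_{-1}\le\n f .
\end{equation}
Let $\phi=\Delta_\al^{-1}\om$. The non-slip condition says that $\phi'(\pm1)=0$.

Near $y=\pm1$ we use the variable $\xi=1\mp y$ and the linear profile $U_\pm=U(\pm1)\mp U'(\pm1)\xi$. Let $b_\pm$ solve the half-line problem
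\begin{equation}\label{half}
\left\{\begin{aligned}
&\pa_tb_\pm+i\al U_\pm b_\pm=\nu(\pa_\xi^2-\al^2)b_\pm,\qquad\xi>0,\\
&b_\pm|_{\xi=0}=\om(t,\pm1),\qquad b_\pm|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
Fix a smooth $\chi(\xi)$ that equals $1$ for $\xi\le\frac12$ and $0$ for $\xi\ge1$. The difference $b_\pm-\chi\om$ solves a Dirichlet problem with compactly supported data. So $b_\pm$ exists, has the regularity of $\om$, and has finite moments in $\xi$ of all orders. Define
\[
b=\chi(1-y)b_++\chi(1+y)b_-,\qquad w=\om-b\in\mathcal W(0,T),\qquad E^2=\int_0^TD_\al(w)\,dt .
\]
Then $w(0)=\om(0)$. Under the Navier-slip condition we have $\om(t,\pm1)=0$, so $b=0$.

The following lemma rests on work of Romanov \cite{Rom}.

\begin{lemma}[{\cite[Lemmas 8.1 and 8.2, arXiv version]{CLWZ}}]\label{airy}
Let $\mathcal A(z)=\int_{e^{i\pi/6}z}^\infty\mathrm{Ai}(t)\,dt$. There are $c,C>0$ such that, for $\im z\le0$, we have $\mathcal A(z)\ne0$ and
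\[
\Big|\frac{\mathcal A'(z)}{\mathcal A(z)}\Big|\le C(1+|z|^{\frac12}),\qquad\re\frac{\mathcal A'(z)}{\mathcal A(z)}\le-c(1+|z|^{\frac12}).
\]
\end{lemma}

\begin{lemma}\label{mom}
Let $L=(\al/\nu)^{1/3}$ and $g_\pm(t)=\int_0^\infty e^{-\al\xi}b_\pm\,d\xi$. For each fixed $j\ge\frac12$,
\[
\n{\xi^jb_\pm}_{L^2_tL^2_\xi}\lesssim L^{\frac12-j}\n{g_\pm}_{L^2_t}.
\]
\end{lemma}

\begin{proof}
Drop the sign. After a complex conjugation if necessary, the transport coefficient in \eqref{half} is $i\al(c_1+c_2\xi)$, with $c_1$ real and $c_2\sim1$ positive. Extend $\om$ past $T$ with compact support in time, and take the Laplace transform at $\re p>0$. Put
\[
L'=c_2^{1/3}L,\qquad\varsigma=L'\xi,\qquad k=\al/L',\qquad z=-i\,\frac{p+\nu\al^2+i\al c_1}{\nu L'^2}.
\]
Then $\pa_\varsigma^2\hat b=i(\varsigma+z)\hat b$ and $\im z\le-k^2$. Since $\hat b\in L^2$, it is a multiple of
\[
W(\varsigma)=-\mathcal A'(z+\varsigma)/\mathcal A(z).
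\]
Let $\beta=1+|z|^{1/2}$, so that $k\le\beta$. We have $\int_0^\varsigma(1+|z+t|^{1/2})\,dt\gtrsim\varsigma(\beta+\varsigma^{1/2})$. Lemma \ref{airy} therefore gives, for some $c>0$,
\[
\Big|\frac{\mathcal A(z+\varsigma)}{\mathcal A(z)}\Big|\le e^{-c\beta\varsigma},\qquad|W(\varsigma)|\lesssim\beta e^{-c\beta\varsigma}.
\]
Integrating by parts,
\[
\Big|\int_0^\infty e^{-k\varsigma}W\,d\varsigma\Big|=\Big|1-k\int_0^\infty e^{-k\varsigma}\frac{\mathcal A(z+\varsigma)}{\mathcal A(z)}\,d\varsigma\Big|\ge\frac{c\beta}{k+c\beta}\ge\frac c{1+c}.
\]
Hence $\hat b(p,\xi)=\mathcal T(p,\xi)\hat g(p)$, where $\mathcal T$ is holomorphic in $\re p>0$ and $|\mathcal T|\lesssim\beta L'e^{-c\beta L'\xi}$. In particular $\n{\xi^j\mathcal T(p)}_{L^2_\xi}\lesssim L^{1/2-j}$. By the Paley--Wiener theorem, $g\mapsto\xi^jb$ is a causal operator on $L^2_t$ with norm $O(L^{1/2-j})$. Causality gives the bound on $(0,T)$.
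\end{proof}

\begin{proposition}\label{corr}
We have
\begin{equation}\label{bbound}
\al^{\frac12}\n{\xi^{\frac12}b_\pm}_{L^2_tL^2_\xi}+\al\n b_{L^2_tH^{-1}}\lesssim E,
\end{equation}
where $H^{-1}$ carries the norm $\n\cdot_{-1}$. Moreover
\begin{equation}\label{weq}
\pa_tw+\Lin_\al w=\curl_\al f-e,\qquad\int_0^T\n e_\sharp^2\,dt\lesssim\nu^{\frac13}E^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma=\sinh(\al(1+y))/\sinh(2\al)$ and $\psi=\Delta_\al^{-1}w$. The non-slip condition gives
\[
0=\phi'(1)=\int\gamma\om=\psi'(1)+\int\gamma b .
\]
Uniformly in $\al\ge1$, we have $\gamma=e^{-\al(1-y)}+O(1-y)$ for $y\ge0$, and $\gamma=O(1+y)$ for $y\le0$. Hence
\[
|g_++\psi'(1)|\lesssim\sum_\pm\n{\xi b_\pm}_{L^1_\xi}\lesssim\sum_\pm\big(\n{\xi b_\pm}_{L^2_\xi}+\n{\xi^2b_\pm}_{L^2_\xi}\big).
\]
The same bound holds for $|g_--\psi'(-1)|$. By Lemma \ref{mom}, the right side is at most $CL^{-1/2}\sum\n{g_\pm}_{L^2_t}$ in $L^2_t$. Since $L\ge\nu^{-1/3}$ is large, it can be absorbed, and
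\[
\sum_\pm\n{g_\pm}_{L^2_t}\lesssim\sum_\pm\n{\psi'(\pm1)}_{L^2_t}\lesssim\al^{-\frac12}E .
\]
Lemma \ref{mom} with $j=\frac12$ and \eqref{A2} now give \eqref{bbound}.

The error in \eqref{weq} is
\[
e=\pa_tb+\Lin_\al b=\sum_\pm\Big(i\al(U-U_\pm)\chi b_\pm-\nu\big(2\pa_\xi(\chi'b_\pm)-\chi''b_\pm\big)\Big)-i\al U''\Delta_\al^{-1}b .
\]
Measure the sum in $H^{-1}$ and the last term in $H^1_0$. Using $|U-U_\pm|\lesssim\xi^2$ and \eqref{A2},
\[
\n e_\sharp\lesssim\sum_\pm\Big(\nu^{-\frac12}\al\n{\xi^3b_\pm}_{L^2_\xi}+(\nu^{\frac12}+\al^{\frac12})\n{\xi b_\pm}_{L^2_\xi}\Big).
\]
Since $\nu^{-1/2}\al=\al^{1/2}L^{3/2}$, Lemma \ref{mom} bounds this by $CL^{-1/2}E$ in $L^2_t$.
\end{proof}

\section{Linear inviscid damping and enhanced dissipation}\label{S5}

We keep the notation of Section \ref{S4} and set
\[
\tB_\al=B_\al+D_\al(w)^{\frac12}+\al\n b_{-1},\qquad\widetilde E=\n{\om(0)}+E+\nu^{-\frac14}\n f_{L^2_tL^2_y}.
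\]
The force appears in $\widetilde E$ with the factor $\nu^{-1/4}$ rather than $\nu^{-1/2}$. This margin is needed in Section \ref{S6}.

\begin{proposition}\label{full}
For $0\le t\le T$, we have $A_\al(t)\lesssim\n{w(t)}+\widetilde E$. Moreover $\n{\tB_\al}_{L^2_t}\lesssim\widetilde E$.
\end{proposition}

\begin{proof}
In the Navier-slip case $\om=w$, and the claim follows from \eqref{ED}. We consider the non-slip case. Since $m\lesssim\al$, \eqref{bbound} gives
\begin{equation}\label{ID}
\al\int_0^T\!\!\int_Im|\nabla_\al\phi|^2\lesssim E^2 .
\end{equation}
This bounds the velocity terms in $B_\al$. Put $\tau=(\nu/\al)^{1/2}$ and
\[
Z_0^2=(\nu\al)^{\frac12}\int_0^T\n\om^2dt,\qquad Z_1^2=\tau\Big(\sup_{t\le T}\n\om^2+\nu\int_0^T\n\om_1^2\,dt\Big).
\]
By \eqref{A1},
\begin{equation}\label{sup}
\int_0^T\n\om_{L^\infty}^2dt\lesssim\nu^{-1}Z_0Z_1 .
\end{equation}

\textbf{Step 1.} \emph{Bounds for $Z_0$ and $Z_1$.} Let $\om_h$ solve $\Delta_\al\om_h=0$ with the boundary values of $\om$. Then $\n{\om_h}_1\lesssim\al\n{\om_h}$ and $\n{\om_h}_1\lesssim\al^{1/2}\n\om_{L^\infty}$. By the non-slip condition, $\om$ is $L^2$-orthogonal to every solution of $\Delta_\al g=0$. So $\n{\om_h}\le\n{\om-\om_h}$, and therefore $\n\om_1\lesssim\n{\om-\om_h}_1$.

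Test \eqref{vort} with $\om-\om_h\in H^1_0$. This is the usual test of \eqref{NS} with the Stokes operator. By the orthogonality, the time derivative gives $\frac12\frac d{dt}\n\om^2$. The viscous term gives $\nu\n{\om-\om_h}_1^2$. Integration by parts shows that
\[
\re\ip{i\al\Ray_\al\om,\om}=\re\Big(i\al\int U'''\phi\bar\phi'\Big),\qquad\ip{\Ray_\al\om,\om_h}=2\int U'\phi\,\bar\om_h' .
\]
Hence
\[
\frac d{dt}\n\om^2+c\nu\n\om_1^2\lesssim\nu^{-1}\n f^2+\n\phi_1^2+\al^{\frac12}\n\phi_1\n\om_{L^\infty}.
\]
Multiply by $\tau\le\nu^{1/2}$ and integrate. By \eqref{ID} and \eqref{sup},
\begin{equation}\label{Z1}
Z_1^2\lesssim\widetilde E^2+E(Z_0Z_1)^{\frac12}.
\end{equation}

Next, $\n b_{L^2_tH^1}\le\nu^{-3/4}\al^{1/4}(Z_1+E)$, where $H^1$ carries the norm $\n\cdot_1$. So \eqref{A1} and \eqref{bbound} give
\[
\n b_{L^2_tL^2_y}\lesssim(\al^{-\frac12}E)^{\frac23}\big(\nu^{-\frac34}\al^{\frac14}(Z_1+E)\big)^{\frac13}\le(\nu\al)^{-\frac14}(Z_1+E).
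\]
With \eqref{ED} this yields $Z_0\lesssim Z_1+E$. Inserting this in \eqref{Z1}, we get $Z_0+Z_1\lesssim\widetilde E$. The bound on $\tB_\al$ follows. Using \eqref{bbound} for $\xi\ge\frac12$, we also get $\n{b_\pm}_{L^2_tL^2_\xi}\lesssim(\nu\al)^{-1/4}\widetilde E$.

\medskip
\textbf{Step 2.} \emph{Bounds that are uniform in time.} Testing \eqref{half} with $\xi b_\pm$ and with $\xi^2b_\pm$ gives
\[
\frac d{dt}\n{\xi^{\frac12}b_\pm}_{L^2_\xi}^2\le\nu|\om(t,\pm1)|^2,\qquad\frac d{dt}\n{\xi b_\pm}_{L^2_\xi}^2\le2\nu\n{b_\pm}_{L^2_\xi}^2 .
\]
By \eqref{sup} and Step 1, $\n{\mu b(t)}\lesssim\widetilde E$ and $\n{\mu^2b(t)}\lesssim\tau^{1/2}\widetilde E$. Splitting $I$ at distance $\tau$ from the walls,
\[
\n b_{L^1}\lesssim\tau^{\frac12}\n b+\tau^{-\frac12}\n{\mu^2b}\lesssim Z_1+\n w+\widetilde E .
\]
Finally $(\nu/\al)^{1/4}\n\om\le Z_1$. These bounds give the estimate for $A_\al$.
\end{proof}

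\begin{proof}[Proof of Theorem \ref{T1}]
Apply \eqref{energy} to \eqref{weq} with $F_0=0$, and absorb the term $\nu^{1/3}E^2$. This gives
\begin{equation}\label{lin}
\sup_{t\le T}\n w^2+E^2\lesssim\n{\om(0)}^2+\nu^{-1}\n f_{L^2_tL^2_y}^2 .
\end{equation}
The theorem now follows from Proposition \ref{full}.
\end{proof}

\section{Asymptotic stability of convex shear flows}\label{S6}

We prove Theorem \ref{T2}, so now $f=-u\cdot\nabla u$. In the Navier-slip case the mean of $u^1$ is conserved, and a Galilean change of frame makes it zero.

Since $\sigma>\frac12$, we have $\n{u\cdot\nabla u}_{X_\sigma}\lesssim\n\om_{X_\sigma}^2$. Maximal regularity for the Stokes system then gives a local strong solution with $\om\in C_tX_\sigma$. It can be continued as long as $f\in L^2_tX_\sigma$.

Let $T$ be smaller than the existence time, and decompose $\om_\al=w_\al+b_\al$ as in Section \ref{S4}. Let $v_\al=(-\pa_y,i\al)\Delta_\al^{-1}w_\al$ be the velocity of $w_\al$. Extend $A_\al$ and $\tB_\al$ evenly in $\al$, with $A_0=\n{\om_0}$ and $\tB_0=0$. Set
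\begin{gather*}
\mathsf a^2=\sup_{t\le T}\sum_{\al\ne0}|\al|^{2\sigma}A_\al^2,\qquad\mathsf b^2=\int_0^T\sum_{\al\ne0}|\al|^{2\sigma}\tB_\al^2\,dt,\\
\vartheta=\nu^{-\frac12}\Big(\mathsf a+\sup_{t\le T}A_0\Big),\qquad\mathsf I=\n{P_{\ne}\om^{\ini}}_{X_\sigma}.
\end{gather*}
These quantities are finite by \eqref{lin} and Proposition \ref{full}. The weighted space $\ell^2_\sigma$ of sequences is a convolution algebra and embeds in $\ell^1$. In particular,
\begin{equation}\label{conv}
\n{A*\tB}_{L^2_t\ell^2_\sigma}\lesssim\nu^{\frac12}\vartheta\,\mathsf b .
\end{equation}

\medskip
\textbf{Step 1.} \emph{Splitting the nonlinearity.} Let $y_*=y_0$ if $y_0\in I$, and $y_*=0$ otherwise. Put $a_l(t)=u^1_l(t,y_*)$, so that $a_{-l}=\bar a_l$. We claim that
\begin{equation}\label{pw}
\begin{gathered}
|u^1_l-a_l|\lesssim|U'|^{\frac12}A_l,\qquad|a_l|\lesssim(1+|l|)^{-\frac12}A_l,\\
\n{\mu\pa_yu_l}\lesssim A_l,\qquad\n{u^2_l/\mu}_{L^\infty}\lesssim\tB_l .
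\end{gathered}
\end{equation}
For $l=0$ these are elementary, since $u_0^2=0$ and $\pa_yu_0^1=-\om_0$. Let $l\ne0$. By \eqref{A2}, $\n{u_l}_{L^\infty}+\n{\mu\pa_yu_l}+|l|\n{\mu u_l}\lesssim A_l$. Since $\mu\sim1$ near $y_*$ and $|y-y_*|\lesssim|U'(y)|$, the first three bounds follow. For the last, Sobolev's inequality gives $\n{u^2_l}_{L^\infty}\lesssim|l|^{1/2}\n{u_l}$. Near the walls, where $|U'|\gtrsim1$, the relation $\pa_yu^2_l=-ilu^1_l$ gives $|u^2_l|\lesssim\mu|l|\n{|U'|^{1/2}u_l}$.

Let $\Gamma=\{(\al,k):\al,k\ge1,\ \frac12\le k/\al\le2\}$, and always write $l=\al-k$. For $\al\ge1$, define $\tilde f_\al$ by
\[
f_\al=-\sum_k\big(iku^1_lu_k+u^2_l\pa_yu_k\big)=\tilde f_\al-\sum_{k:(\al,k)\in\Gamma}ika_lv_k .
\]
Up to sign, $\tilde f_\al$ is a sum of terms of four kinds. By \eqref{pw} they satisfy
\begin{align*}
\n{u^2_l\pa_yu_k}&\lesssim\tB_lA_k,\\
\n{k(u^1_l-a_l)u_k}&\lesssim A_l\tB_k,\\
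\n{ka_l(u_k-v_k)}=k|a_l|\n{b_k}_{-1}&\lesssim A_l\tB_k&&\text{if }(\al,k)\in\Gamma,\\
\n{ka_lu_k}\lesssim|k/l|^{\frac12}A_l\tB_k&\lesssim A_l\tB_k&&\text{if }(\al,k)\notin\Gamma.
\end{align*}
The last line uses that $|k|\le2|l|$ outside $\Gamma$. Also $k\n{v_k}\le\n{w_k}\le\nu^{-1/4}\tB_k$ by \eqref{ED}. Therefore
\begin{equation}\label{fb}
\n{\tilde f_\al}\lesssim(A*\tB)_\al,\qquad\n{f_\al}\lesssim\nu^{-\frac14}(A*\tB)_\al .
\end{equation}

\medskip
\textbf{Step 2.} \emph{The commutator.} Since $\curl_\al v_k=w_k+ilv_k^2$, equation \eqref{weq} becomes
\[
\pa_tw_\al+\Lin_\al w_\al=F_{0,\al}+\curl_\al\tilde f_\al-e_\al,\qquad F_{0,\al}=\sum_{k:(\al,k)\in\Gamma}\big(-ika_lw_k+kla_lv_k^2\big).
\]
The set $\Gamma$ is symmetric, $a_{-l}=\bar a_l$, and each $M_\al$ is self-adjoint. Exchanging $\al$ and $k$ gives
\[
2\re\sum_\Gamma\al^{2\sigma}\ip{M_\al w_\al,-ika_lw_k}=\re\sum_\Gamma i\bar a_l\big\langle(k\al^{2\sigma}M_\al-\al k^{2\sigma}M_k)w_\al,w_k\big\rangle .
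\]
These sums converge absolutely for almost every $t$, because $\nu\al^2\n{w_\al}^2\le\tB_\al^2$. By \eqref{M}, the operator on the right has norm $O(|l|\al^\sigma k^\sigma)$. Also $\n{kla_lv_k^2}\le|l||a_l|\n{w_k}$.

On $\Gamma$ we have $|l|\le\al\sim k$. So \eqref{ED} and \eqref{pw} give
\[
|l||a_l|\n{w_\al}\n{w_k}\lesssim|l|^{\frac12}A_l(\nu\al)^{-\frac12}\tB_\al\tB_k\le\nu^{-\frac12}A_l\tB_\al\tB_k .
\]
By Young's inequality for convolutions,
\begin{equation}\label{comm}
\int_0^T\Big|\re\sum_{\al\ge1}\al^{2\sigma}\ip{M_\al w_\al,F_{0,\al}}\Big|dt\lesssim\vartheta\,\mathsf b^2 .
\end{equation}

\medskip
\textbf{Step 3.} \emph{Closing the estimate.} Apply \eqref{energy} on $(0,t)$, multiply by $\al^{2\sigma}$ and sum over $\al\ge1$. Absorb $e_\al$ by \eqref{weq}, and use \eqref{conv}, \eqref{fb} and \eqref{comm}. This gives
\[
\sup_{t\le T}\sum_{\al\ge1}\al^{2\sigma}\n{w_\al}^2+\sum_{\al\ge1}\al^{2\sigma}E_\al^2\lesssim\mathsf I^2+(\vartheta+\vartheta^2)\mathsf b^2 .
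\]
By \eqref{conv} and \eqref{fb}, we also have $\nu^{-1/4}\n{P_{\neq}f}_{L^2_tX_\sigma}\lesssim\vartheta\mathsf b$. Proposition \ref{full} therefore gives
\begin{equation}\label{boot}
\mathsf a^2+\mathsf b^2\le C\mathsf I^2+C(\vartheta+\vartheta^2)\mathsf b^2 .
\end{equation}

The zero mode solves $\pa_tu^1_0-\nu\pa_y^2u^1_0=f^1_0$. Since $\sum_ll|u^1_l|^2=0$, we have $f^1_0=-\sum_{l\ne0}u^2_l\pa_yu^1_{-l}$. Testing with $\pa_y^2u^1_0$ and using \eqref{pw}, we get
\begin{equation}\label{boot0}
\sup_{t\le T}A_0\le\n{\om_0^{\ini}}+\nu^{-\frac12}\n{f^1_0}_{L^2_tL^2_y}\le\n{\om^{\ini}_0}+C\nu^{-\frac12}\mathsf a\mathsf b .
\end{equation}

Fix $\vartheta_0>0$ with $C(\vartheta_0+\vartheta_0^2)\le\frac12$, and suppose $\n{\om^{\ini}}_{X_\sigma}\le c_1\nu^{1/2}$. As long as $\vartheta\le\vartheta_0$, \eqref{boot} gives $\mathsf a+\mathsf b\lesssim\mathsf I$. Then \eqref{boot0} gives $\vartheta\lesssim c_1+c_1^2$. The quantity $\vartheta$ is continuous in $T$, and it is $O(c_1)$ at $T=0$. So for small $c_1$ we have $\vartheta\le\vartheta_0/2$ throughout the existence time.

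The bounds on $f$ above then show that the solution is global. Moreover \eqref{mean} holds, and \eqref{main} holds with $\varepsilon=0$.

\medskip
\textbf{Step 4.} \emph{Exponential decay.} Step 3 can be restarted at any time $t_j$ with $\n{\om(t_j)}_{X_\sigma}\le c_1\nu^{1/2}$. With $\mathsf I_j=\n{P_{\ne}\om(t_j)}_{X_\sigma}$, it gives
\[
\nu^{\frac12}\int_{t_j}^\infty\n{P_{\ne}\om}_{X_\sigma}^2dt\le C_4\mathsf I_j^2 .
\]
Let $T_1=4C_4\nu^{-1/2}$. Then some $t_{j+1}\in[t_j+T_1,t_j+2T_1]$ has $\mathsf I_{j+1}\le\mathsf I_j/2$.

Start from $t_0=0$, and take $c$ in \eqref{small} much smaller than $c_1$. By \eqref{mean}, the smallness condition holds at every $t_j$. So the unweighted form of \eqref{main} holds on $[t_j,t_{j+1}]$ with right side $C4^{-j}\mathsf I^2$. Choose $\varepsilon$ with $e^{2\varepsilon\sqrt\nu T_1}\le\frac32$. Since $t_{j+1}\le2(j+1)T_1$, summing over $j$ proves \eqref{main}. The last two estimates of the theorem follow from \eqref{main}, \eqref{mean} and \eqref{A2}. \qed

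\section{Optimality of the threshold}\label{S7}

We prove Theorem \ref{T3}. Let $h=\nu^{1/2}$, fix a real nonzero $\zeta\in C_c^\infty(I)$, and let $\Lambda\ge1$. Take
\[
u^{\ini}=\Lambda h\,(-\pa_y,\pa_x)\big[\zeta(y)\big(\cos x-h^2\cos(y/h)\big)\big].
\]
Write $\tilde u=u/(\Lambda h)$ and $\tilde\om=\om/(\Lambda h)$. Then
\[
\tilde\om^{\ini}=\Delta(\zeta\cos x)+\zeta\cos(y/h)+O(h),\qquad\n{\tilde\om^{\ini}}_{X_\sigma}\le C_5,
\]
with $C_5$ independent of $\Lambda$ and $h$. Suppose that, along a sequence $h\to0$,
\begin{equation}\label{contra}
\sup_{0\le t\le1}\n{\mu\tilde\om(t)}_{X_\sigma}\le C_*C_5 .
\end{equation}
We show that this is impossible when $\Lambda$ is large. The theorem then follows with $K_*=C_5\Lambda$.

\medskip
\textbf{Step 1.} \emph{The limit velocity.} The energy inequality bounds $\tilde u$ in $L^\infty_tL^2$. By \eqref{contra} and \eqref{A2}, $\tilde u$ is also bounded in $L^\infty_tH^1_{\rm loc}$. Its pairing with any smooth, compactly supported, divergence-free field is uniformly Lipschitz in $t$. Hence, along a subsequence, $\tilde u(t)$ converges to some $v(t)$ for each $t$, weakly in $L^2$ and strongly in $L^2_{\rm loc}$.

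The viscous and nonlinear terms carry the factors $h^2$ and $\Lambda h$. So the vorticity $\Omega$ of $v$ solves $\pa_t\Omega_\al+i\al\Ray_{|\al|}\Omega_\al=0$ for $\al\ne0$, with $\Omega(0)=\Delta(\zeta\cos x)$. By \eqref{A2}, $\Ray_{|\al|}$ is bounded on $L^2(\mu^2dy)$, so this problem has a unique solution. Consequently
\[
v^2=\re\big(V_1(t,y)e^{ix}\big),
\]
where $V_1$ is continuous and independent of $\Lambda$, and $V_1(0)=i\zeta$.

\medskip
\textbf{Step 2.} \emph{The oscillating part.} Let $W$ be a weak limit of $e^{-iy/h}\tilde\om$ in $L^2_tL^2_{\rm loc}$. Test the equation
\[
\pa_t\tilde\om+U\pa_x\tilde\om-U''\tilde u^2+\Lambda h\nabla\cdot(\tilde u\tilde\om)=h^2\Delta\tilde\om
\]
with $e^{-iy/h}$ times a fixed test function. The strong convergence of $\tilde u$ lets us pass to the limit, and the term $U''\tilde u^2$ disappears by the Riemann--Lebesgue lemma. We obtain
\[
(\pa_t+U\pa_x)W+i\Lambda v^2W=-W,\qquad W(0)=\zeta/2 .
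\]
Thus $W=\frac12\zeta e^{-t}e^{-i\Lambda\Theta}$, where $(\pa_t+U\pa_x)\Theta=v^2$ and $\Theta(0)=0$. We have $\Theta=\re(\Theta_1(t,y)e^{ix})$, with $\Theta_1$ independent of $\Lambda$ and $\pa_t\Theta_1(0)=i\zeta$. So $\zeta\Theta_1\ne0$ on a set of $(t,y)$ of positive measure.

At such a point, the Fourier coefficients in $x$ of $e^{-i\Lambda\Theta}$ have moduli $|J_n(\Lambda|\Theta_1|)|$, where $J_n$ is the Bessel function. Their squares sum to $1$, and each tends to $0$ as $\Lambda\to\infty$. Hence $\n{e^{-i\Lambda\Theta}}_{H^\sigma_x}\to\infty$. By Fatou's lemma, $\n{\mu W}_{L^2(0,1;X_\sigma)}\to\infty$ as $\Lambda\to\infty$.

On the other hand, multiplication by $e^{-iy/h}$ is an isometry of $X_\sigma$. So \eqref{contra} and weak lower semicontinuity give $\n{\mu W}_{L^2(0,1;X_\sigma)}\le C_*C_5$. This is a contradiction for large $\Lambda$. \qed

\appendix
\section{Sobolev estimates}

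Fix $c_0\in(0,\frac12)$ such that $|U'|\gtrsim1$ within distance $2c_0$ of $\pm1$. Let $\theta(y)=(1-\al(1-y)/c_0)_+$ on $I$.

\begin{lemma}
Let $\al\ge1$, $f\in H^1(I)$, $\om\in L^2(I)$, $\phi=\Delta_\al^{-1}\om$ and $u=(-\phi',i\al\phi)$. Then
\begin{gather}
\n f_{L^\infty}^2\lesssim\n f\n f_1\le\al^{-1}\n f_1^2,\qquad\n f\lesssim\n{\mu f}^{\frac23}\n f_1^{\frac13},\label{A1}\\
\begin{gathered}
\n u_{L^\infty}\lesssim\n\om_{L^1},\qquad\n{\mu u'}+\al\n{\mu u}\lesssim\n{\mu\om},\\
\n\om_{-1}\lesssim\min\big(\n{\mu^2\om},\ \al^{-\frac12}\n{\mu\om}\big),
\end{gathered}\label{A2}\\
\Big|\phi'(1)-\int\om\theta\Big|\lesssim\n{m^{\frac12}\nabla_\al\phi},\label{trace}\\
Q_\al(\om)\lesssim\al^{-2}\n{m^{\frac12}\om}^2 .\label{A3}
\end{gather}
\end{lemma}

\begin{proof}
The first part of \eqref{A1} is standard. For the second, optimize the bound $\n f^2\lesssim\epsilon\n f_{L^\infty}^2+\epsilon^{-1}\n{\mu f}^2$ in $\epsilon>0$, and use the first part.

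The Green function $G$ of $\Delta_\al$ satisfies $|\pa_yG|+\al|G|\lesssim1$, which gives the first bound in \eqref{A2}. The second follows from the identity
\[
\n{\mu\om}^2=\int\mu^2\big(|\phi''|^2+2\al^2|\phi'|^2+\al^4|\phi|^2\big)+2\al^2\n\phi^2 .
\]
The third is dual to the bounds $\n{g/\mu^2}\lesssim\n{g'}$ and $\n{g/\mu}^2\le\n g\n{g/\mu^2}$ for $g\in H^1_0$.

The left side of \eqref{trace} equals $|\ip{\phi,\theta}_1|$. We have $\n\theta_1\lesssim\al^{1/2}$, and $m\sim\al$ on the support of $\theta$. This proves \eqref{trace}.

Finally, test $\Delta_\al\phi=\om$ with $m\phi$. Since $|m'||\phi||\phi'|\le\frac12m|\nabla_\al\phi|^2$, we get $\n{m^{1/2}\nabla_\al\phi}\le2\al^{-1}\n{m^{1/2}\om}$. Also $|\int\om\theta|\lesssim\al^{-1}\n{m^{1/2}\om}$. Together with \eqref{trace} and its analogue at $y=-1$, this gives \eqref{A3}.
\end{proof}

\end{document}
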